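\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Abelian subalgebras and abelian ideals in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a Lie algebra whose largest abelian subalgebras have codimension $k$ also has an abelian ideal of codimension $k$, a problem raised by Ceballos and Towers. For nilpotent Lie algebras we solve it over every field: in characteristic $p\geq 5$, such an ideal always exists if and only if $k\leq (p+1)/2$, and in characteristics $2$ and $3$ the thresholds are $2$ and $3$. For supersolvable Lie algebras we show that the threshold is exponentially smaller, namely of order $\log p$. We then measure the failure beyond these thresholds. For $k\geq 2$, a supersolvable Lie algebra always has an abelian ideal of codimension at most $2k-2$, and in every positive characteristic this bound is optimal up to one for infinitely many $k$. Finally, we construct nilpotent Lie algebras whose abelian ideals have dimension at most $m$, but which contain an abelian subalgebra of dimension $(1/16-o(1))m^2$. This is optimal up to the constant.
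\end{abstract}

\maketitle

\section{Introduction}

The size of the commutative part of a finite-dimensional Lie algebra $L$ can be measured in two ways: by the largest dimension $\alpha(L)$ of an abelian subalgebra, or by the largest dimension $\beta(L)$ of an abelian ideal. The first invariant goes back to Schur's theorem on commuting matrices \cite{Sch05}, and both are used in the study of degenerations of Lie algebras; see \cite{BC12} and the references there. Clearly $\beta(L)\leq\alpha(L)$. If $L$ is solvable and the field is algebraically closed of characteristic zero, then equality holds \cite[Proposition~2.6]{BC12}, because the adjoint group has a fixed point on the projective variety of abelian subalgebras of dimension $\alpha(L)$.

In positive characteristic, derivations need not come from an algebraic group, and this argument is not available. This leads to the following question.
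\begin{quote}
{\em In which characteristics does an abelian subalgebra of codimension $k$ in a nilpotent or supersolvable Lie algebra force an abelian ideal of codimension $k$? When it does not, how small can the abelian ideals be?}
\end{quote}
Ceballos and Towers \cite{CT14} proved that the ideal exists for supersolvable algebras with $k=2$, and for nilpotent algebras with $k=3$ in characteristic $\neq 2$. They gave a nilpotent counterexample with $k=3$ in characteristic $2$, and asked what happens for general $k$. Towers \cite{Tow22} then treated supersolvable algebras with $k=3$ in characteristic $\neq 2$, and nilpotent algebras with $k=4$ in characteristic greater than $5$. Here we consider all $k$. First we fix the terminology.

\begin{definition}
All Lie algebras are finite-dimensional over a field $K$. A Lie algebra $L$ is \emph{supersolvable} if it has a complete flag of ideals; in particular, nilpotent Lie algebras are supersolvable. We write
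\[
a(L):=\dim L-\alpha(L) \quad\text{and}\quad b(L):=\dim L-\beta(L),
\]
so that $a(L)\leq b(L)$.
\end{definition}

\begin{ex}
Let $K$ have characteristic $5$, and let $V$ and $W$ be two copies of $K[x]/(x^5)$. Define a bracket on $V\oplus W$ by making $W$ central and setting $[f,g]:=fg'-f'g\in W$ for $f,g\in V$. Adjoining the derivation $d/dx$ gives a nilpotent Lie algebra $L$ of dimension $11$. The subalgebra $\langle x^3,x^4\rangle\oplus W$ is abelian. However, the only plane in $V$ that is closed under differentiation is $\langle 1,x\rangle$, and $[1,x]\neq 0$. In fact $a(L)=4$ and $b(L)=5$; see Example~\ref{ex:wronskian}.
\end{ex}

In Section~\ref{sec:nilpotent}, we determine exactly where such examples begin. Put
\[
\kappa(2):=2,\qquad \kappa(3):=3,\qquad \kappa(p):=(p+1)/2 \quad\text{for primes } p\geq 5.
\]

\begin{thm}\label{thm:nilpotent}
Let $K$ be any field of characteristic $p>0$, and let $k\geq 0$ be an integer. The equality $\alpha(L)=\beta(L)$ holds for all nilpotent Lie algebras $L$ over $K$ with $a(L)=k$ if and only if $k\leq\kappa(p)$.
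\end{thm}

For $k\leq 3$, the results quoted above show no difference between nilpotent and supersolvable algebras. In Section~\ref{sec:supersolvable}, we prove that for large $p$ the two thresholds are very far apart.

\begin{thm}\label{thm:supersolvable}
Let $K$ be any field, and let $k\geq 0$ be an integer.
\begin{enumerate}
\item If $K$ has characteristic zero or characteristic $p>2^{2k-3}$, then $\alpha(L)=\beta(L)$ for every supersolvable Lie algebra $L$ over $K$ with $a(L)=k$.
\item If $K$ has characteristic $p>0$ and $k\geq 4\log_2p+1$, then there is a supersolvable Lie algebra $L$ over $K$ with $a(L)=k$ and $\alpha(L)>\beta(L)$.
\end{enumerate}
\end{thm}

Thus the supersolvable threshold lies between about $\frac12\log_2p$ and $4\log_2p$; we do not determine the constant. The logarithm comes from additive combinatorics: it is the size up to which sets of residues modulo $p$ behave like sets of integers.

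\bigskip

Beyond the thresholds, one can compare either codimensions or dimensions. For codimensions, the loss is a factor of two.

\begin{thm}[Theorem~\ref{thm:twice} and Example~\ref{ex:wronskian} below]
If $L$ is supersolvable and $a(L)=k\geq 2$, then $b(L)\leq 2k-2$. Over every field of characteristic $p>0$ and for infinitely many $k$, there is a nilpotent $L$ with $a(L)=k$ such that $b(L)=2k-2$ if $p=2$, and $b(L)=2k-3$ if $p$ is odd.
\end{thm}

For dimensions, the loss is a square root. This is the subject of Section~\ref{sec:gap}.

\begin{thm}\label{thm:gap}
Let $K$ be any field of characteristic $p>0$. For every large integer $m$, there is a nilpotent Lie algebra $L$ over $K$ with
\[
\beta(L)\leq m \quad\text{and}\quad \alpha(L)\geq \frac{m^2}{16}-O(m^{3/2}),
\]
where the implied constant depends only on $p$. On the other hand, every supersolvable Lie algebra satisfies $\alpha(L)\leq\beta(L)^2/4+\beta(L)+1$.
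\end{thm}

\bigskip

The corresponding problem for finite $p$-groups is older. Alperin found $p$-groups in which no abelian subgroup of maximal order is normal; see \cite{Alp65} and \cite[p.~349]{Hup67}. Alperin and Glauberman \cite{AG98} obtained normal abelian subgroups by taking limits of abelian subgroups, under hypotheses on the rank or the nilpotency class. Glauberman \cite{Gla05} obtained them for abelian subgroups of index $p^k$ with $k$ up to about $p/2$. The positive half of Theorem~\ref{thm:nilpotent} should be seen as the counterpart of that result for Lie algebras over an arbitrary field, although our proof does not use it. Halasi, Podoski, Pyber and Szab\'o \cite[Section~3]{HPPS} ask whether the analogue of $\alpha\leq 2\beta$ holds for $p$-groups. By Theorem~\ref{thm:gap}, no linear bound holds for Lie algebras.

\section{Reduction to isotropic subspaces}\label{sec:reduction}

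In this section, we translate the problem into one about a vector space whose dimension is bounded in terms of $a(L)$. We also describe the converse construction, from which all our examples arise.

\begin{definition}
Let $V$ be a finite-dimensional vector space and $Y\subseteq\bigwedge^2V$ a subspace. A subspace $U\subseteq V$ is \emph{isotropic} if $\bigwedge^2U\subseteq Y$. An endomorphism $D$ of $V$ acts on $\bigwedge^2V$ by $D(u\wedge v)=Du\wedge v+u\wedge Dv$, and we call $D$ a \emph{derivation of $(V,Y)$} if $DY\subseteq Y$.
\end{definition}

The first lemma is a linear form of the measuring argument of Chermak and Delgado \cite{CD89}. To obtain stability under derivations, we use an exchange of the kind that appears in Thompson's replacement theorem \cite{Tho69}.

\begin{lem}\label{lem:measure}
Every Lie algebra $M$ has subspaces $Z\subseteq A\subseteq H$ such that $A$ is abelian of dimension $\alpha(M)$, both $Z$ and $H$ are stable under all derivations of $M$, and
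\[
[Z,H]=0,\qquad \dim Z+\dim H\geq 2\alpha(M).
\]
\end{lem}

\begin{proof}
Call a pair of subspaces $(X,X')$ commuting if $[X,X']=0$, and call $\dim X+\dim X'$ its size. Among the commuting pairs of maximal size, choose $(Z,H)$ with $\dim Z$ minimal. Its size is at least $2\alpha(M)$. The pair $(Z\cap H,Z+H)$ is commuting and has the same size, so $Z\subseteq H$.

Let $D$ be a derivation of $M$. For a subspace $X$, put $X^-:=\{x\in X\mid Dx\in X\}$ and $X^+:=X+DX$. Then $\dim X^-+\dim X^+=2\dim X$. For $z\in Z$ and $h\in H$ we have $[Dz,h]+[z,Dh]=0$, so $(Z^-,H^+)$ and $(Z^+,H^-)$ are commuting pairs. Their sizes add up to twice the maximum, and hence both are maximal. The choice of $Z$ gives $Z^-=Z$, and then $H^+=H$. So $Z$ and $H$ are $D$-stable.

Finally, let $B$ be abelian of dimension $\alpha(M)$. Comparing the commuting pair $(B\cap Z,B+H)$ with $(Z,H)$ gives
\[
\dim(B\cap Z)+\dim B-\dim(B\cap H)\leq\dim Z.
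\]
This says that the abelian subalgebra $A:=(B\cap H)+Z$ has dimension at least $\dim B$.
\end{proof}

\begin{lem}\label{lem:hyperplane}
A non-abelian supersolvable Lie algebra $L$ has an ideal $M$ of codimension one with $\alpha(M)=\alpha(L)$.
\end{lem}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_n\in L^*$ be the diagonal entries of the adjoint representation with respect to a complete flag of ideals, and put $N:=\bigcap_i\ker\lambda_i\supseteq[L,L]$. Choose an abelian subalgebra $A$ of dimension $\alpha(L)$ with $\dim(A\cap N)$ maximal.

Suppose that $A\not\subseteq N$, so that $\lambda:=\lambda_i|_A$ is nonzero for some $i$. The operators $\ad x$ with $x\in A$ commute and are triangular, so $L$ is the direct sum of their joint generalized eigenspaces. Hence there is a $v\neq 0$ with $[x,v]=\lambda(x)v$ for all $x\in A$. We have $v\notin A$ and $v\in[L,L]\subseteq N$. Then $\ker\lambda+Kv$ is abelian of dimension $\alpha(L)$ and contains $(A\cap N)+Kv$, a contradiction.

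So $A\subseteq N$. If $N\neq L$, take for $M$ any hyperplane containing $N$. If $N=L$, then $L$ is nilpotent, and any maximal subalgebra containing $A$ is an ideal of codimension one.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $L$ be supersolvable with $a(L)=k\geq 1$. Then there are a subquotient $V$ of the adjoint module, a subspace $Y\subseteq\bigwedge^2V$, and an isotropic subspace $U\subseteq V$ of codimension $c$, such that:
\begin{enumerate}
\item $L$ acts by derivations of $(V,Y)$ and preserves a complete flag in $V$;
\item $\dim U\leq c\leq k-1$; and
\item $b(L)\leq k+\dim U-\dim U'$ for every $L$-stable isotropic subspace $U'\subseteq V$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:measure} to the ideal $M$ from Lemma~\ref{lem:hyperplane}. As $L$ acts on $M$ by derivations, $Z$ and $H$ are ideals of $L$. Put $V:=H/Z$ and $U:=A/Z$. Since $[Z,H]=0$, the bracket induces a homomorphism of $L$-modules $\bigwedge^2V\to L$; let $Y$ be its kernel. Then $U$ is isotropic and (1) holds. The inequalities
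\[
\alpha(L)-\dim Z\leq\dim H-\alpha(L)\leq k-1
\]
give (2). The preimage of $U'$ in $H$ is an abelian ideal of $L$ of dimension $\alpha(L)-\dim U+\dim U'$, which gives (3).
\end{proof}

\begin{thm}\label{thm:twice}
Let $L$ be supersolvable with $a(L)=k$. Then $b(L)\leq\max\{k,2k-2\}$.
\end{thm}

\begin{proof}
We may assume that $k\geq 1$ and use Proposition~\ref{prop:reduction}. If $U=0$, take $U'=0$. Otherwise, take for $U'$ an $L$-stable line in $V$; every line is isotropic.
\end{proof}

Conversely, let $D$ be a derivation of a pair $(V,Y)$, and put $W:=\bigwedge^2V/Y$. We make $V\oplus W$ into a Lie algebra by declaring $W$ central and setting $[u,v]:=u\wedge v+Y$ for $u,v\in V$. Then $D$ acts on it as a derivation, and we define
\[
L(V,Y,D):=KD\ltimes(V\oplus W).
\]
If $D$ is triangularizable, then $D$-stable flags in $W$ and in $V$ give a complete flag of ideals, so this algebra is supersolvable. If $D$ is nilpotent, then so is the algebra.

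\begin{lem}\label{lem:construction}
Let $L=L(V,Y,D)$, and assume that $D^2\neq 0$ on $V$. Let $i$ be the largest dimension of an isotropic subspace of $V$, and $j$ the largest dimension of a $D$-stable isotropic subspace. Then $\alpha(L)\geq\dim W+i$ and $\beta(L)=\dim W+j$. Equivalently,
\[
a(L)\leq\dim V+1-i \quad\text{and}\quad b(L)=\dim V+1-j.
\]
\end{lem}

\begin{proof}
A subspace $U\oplus W$ is abelian precisely when $U$ is isotropic, and it is an ideal precisely when $U$ is $D$-stable. Let $I$ be an abelian ideal and $x=\lambda D+y\in I$, with $\lambda\in K$ and $y\in V\oplus W$. Then $(\ad x)^2=0$, while this operator induces $\lambda^2D^2$ on $(V\oplus W)/W$. So $\lambda=0$, and $I+W$ is an abelian ideal of the form $U\oplus W$.
\end{proof}

\begin{re}\label{re:sums}
The invariants $a$ and $b$ are additive on direct sums. Indeed, an abelian subalgebra or ideal of $L\oplus L'$ lies in the sum of its two projections, and these are again abelian subalgebras or ideals. The Heisenberg algebra $\fh_m$ of dimension $2m+1$ has $a(\fh_m)=b(\fh_m)=m$. Therefore a single nilpotent or supersolvable example with $a(L)<b(L)$ gives one for every larger value of $a$.
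\end{re}

\section{The threshold for nilpotent Lie algebras}\label{sec:nilpotent}

In characteristic zero, one replaces an isotropic subspace $U$ by the limit of $\exp(tD)U$ as $t\to\infty$; compare \cite{AG98,BC12}. In characteristic $p$, the family $\exp(tD)U$ is only known to be isotropic modulo $t^p$. We show that this is enough when $U$ has small codimension, because the family then contains many polynomial vectors of small degree. Afterwards, we give matching examples.

\subsection{A replacement for the exponential}

Let $D$ be a nilpotent endomorphism of $V$, and consider the operator
\[
\nabla:=\frac{d}{dt}-D
\]
on $V[t]$. It does not raise degrees, and each element of $V[t]$ is killed by a power of $\nabla$. For a subspace $U\subseteq V$ and an integer $c\geq 0$, define
\[
P_c(U,V):=\{u\in V[t]\mid \deg u\leq c \text{ and } (\nabla^iu)(0)\in U \text{ for all } i\geq 0\}.
\]
Let $\Gamma_c(U,V)\subseteq V$ be the space of coefficients of $t^c$ in elements of $P_c(U,V)$. If $V'\subseteq V$ is $D$-stable and $U'\subseteq U\cap V'$, then
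\begin{equation}\label{eq:monotone}
\Gamma_c(U',V')\subseteq\Gamma_c(U,V)\cap V'.
\end{equation}

\begin{lem}\label{lem:dimension}
If $U$ has codimension at most $c$ in $V$, then $\dim\Gamma_c(U,V)\geq\dim U$.
\end{lem}

\begin{proof}
From $\nabla(tu)=t\nabla u+u$ we obtain
\begin{equation}\label{eq:shift}
(\nabla^i(tu))(0)=i\,(\nabla^{i-1}u)(0)\qquad(i\geq 1).
\end{equation}
Hence $tP_{c-1}(U,V)\subseteq P_c(U,V)$, and $\Gamma_c(U,V)$ increases with $c$. So we may assume that $U$ has codimension exactly $c$, and we use induction on $c$. For $c=0$ we have $\Gamma_0(V,V)=V$.

Let $c>0$. Choose a subspace $U^+$ that contains $U$ as a hyperplane, and a linear form $\lambda$ on $U^+$ with kernel $U$. For $u\in P_c(U^+,V)$, consider the finitely supported sequence
\[
\ell(u):=\bigl(\lambda((\nabla^iu)(0))\bigr)_{i\geq 0}.
\]
The kernel of $\ell$ is $P_c(U,V)$. Let $F_m$ be the space of sequences that vanish in all positions $i\geq m$, so $F_{-1}=F_0=0$. The space $P:=P_{c-1}(U^+,V)$ is finite-dimensional and $\nabla$-stable, and $\ell(\nabla u)$ is the left shift of $\ell(u)$. Take the least $m\geq 0$ with $\ell(P)\subseteq F_m$. If $m>0$, then the shifts of any sequence in $\ell(P)\setminus F_{m-1}$ span $F_m$. So in all cases $\ell(P)=F_m$.

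The elements $u\in P$ with $\ell(u)\in F_{m-1}$ form a subspace of codimension at most one. For such a $u$, equation~\eqref{eq:shift} gives $\ell(tu)\in F_m$, so that $\ell(tu)=\ell(v)$ for some $v\in P$. Then $tu-v$ lies in $P_c(U,V)$, and its coefficient of $t^c$ is the coefficient of $t^{c-1}$ in $u$. Therefore
\[
\dim\Gamma_c(U,V)\geq\dim\Gamma_{c-1}(U^+,V)-1\geq\dim U^+-1=\dim U.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:isotropic}
Assume that $K$ has characteristic zero or greater than $2c$. If $D$ is a nilpotent derivation of $(V,Y)$ and $U$ is isotropic, then $\Gamma_c(U,V)$ is isotropic.
\end{lem}

\begin{proof}
Let $u,v\in P_c(U,V)$, and let $w$ be the image of $u\wedge v$ in $(\bigwedge^2V/Y)[t]$. The operator $\nabla$ acts on this space as well, and by the Leibniz rule
\[
(\nabla^iw)(0)=\sum_{j=0}^i\binom{i}{j}(\nabla^ju)(0)\wedge(\nabla^{i-j}v)(0)+Y=0
\]
for all $i$. Now $d/dt=\nabla+D$, and $D$ commutes with $\nabla$ and with evaluation at $0$. Hence all derivatives of $w$ vanish at $0$. Since $\deg w\leq 2c$ and $(2c)!\neq 0$ in $K$, we get $w=0$. The vanishing of the coefficient of $t^{2c}$ is the assertion.
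\end{proof}

To treat several derivations at once, we fix a complete flag $0=V_0\subset V_1\subset\cdots\subset V_d=V$ and define
\[
h(U):=\sum_{i=0}^d\dim(U\cap V_i).
\]

\begin{prop}\label{prop:replacement}
Assume that $K$ has characteristic zero or greater than $2c$. Suppose that $U$ maximizes $h$ among the isotropic subspaces of codimension at most $c$. Then $U$ is stable under every nilpotent derivation $D$ of $(V,Y)$ that preserves the flag.
\end{prop}

\begin{proof}
Put $\Gamma:=\Gamma_c(U,V)$, which is isotropic by Lemma~\ref{lem:isotropic}. Each $U\cap V_i$ has codimension at most $c$ in $V_i$, so \eqref{eq:monotone} and Lemma~\ref{lem:dimension} give
\begin{equation}\label{eq:flag}
\dim(\Gamma\cap V_i)\geq\dim(U\cap V_i)\quad\text{for all } i.
\end{equation}
In particular, $\Gamma$ has codimension at most $c$. Assuming that $U$ is not $D$-stable, we will show that one of these inequalities is strict, contrary to the choice of $U$. Note that then $c\geq 1$.

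Let $j$ be minimal such that $U':=U\cap V_j$ is not $D$-stable. Write $U'=U_0\oplus Ku$, where $U_0:=U\cap V_{j-1}$ is $D$-stable. Then $Du\notin U_0$, and $Du\in V_{j-1}$ because $D$ is nilpotent. Consider the $D$-stable subspaces
\[
V':=U_0+\langle u,Du,D^2u,\ldots\rangle\subseteq V_j \quad\text{and}\quad V'':=U_0+\langle D^2u,D^3u,\ldots\rangle.
\]
By nilpotency, the classes of $u$ and $Du$ form a basis of $V'/V''$.

Let $w\in P_c(U',V')$, and write $w\equiv fu+gDu$ modulo $V''[t]$, with $f,g\in K[t]$ of degree at most $c$. As $D^2=0$ on $V'/V''$, we have
\[
\nabla^{c+1}w\equiv f^{(c+1)}u+\bigl(g^{(c+1)}-(c+1)f^{(c)}\bigr)Du=-(c+1)!\,f_c\,Du,
\]
where $f_c$ is the coefficient of $t^c$ in $f$. The value at $0$ must lie in the image $Ku$ of $U'$. Since $c+1\leq 2c$, it follows that $f_c=0$. Hence $\Gamma_c(U',V')\subseteq K\,Du+V''\subseteq V_{j-1}$. The codimension of $U'$ in $V'$ is at most $c$, so \eqref{eq:monotone} and Lemma~\ref{lem:dimension} yield
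\[
\dim(\Gamma\cap V_{j-1})\geq\dim U'>\dim(U\cap V_{j-1}).
\]
Thus \eqref{eq:flag} is strict for $i=j-1$.
\end{proof}

\subsection{Examples from divided powers}

Let $K$ have characteristic $p>0$, and let $q\geq 3$ be a power of $p$. The divided power algebra $R_q$ is the commutative algebra with basis $x^{(0)}=1,x^{(1)},\ldots,x^{(q-1)}$ and product
\[
x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)}.
\]
When $i+j\geq q$, the binomial coefficient is divisible by $p$ and the product is zero. By Pascal's rule, the linear map $\partial$ with $\partial 1=0$ and $\partial x^{(i)}=x^{(i-1)}$ is a derivation of $R_q$. It consists of a single nilpotent Jordan block.

\begin{ex}\label{ex:wronskian}
Let $V:=R_q$, and let $Y$ be the kernel of the Wronskian
\[
\textstyle\bigwedge^2R_q\to R_q,\qquad f\wedge g\mapsto f\,\partial g-g\,\partial f.
\]
This map commutes with $\partial$, so we can form the nilpotent Lie algebra $L_q:=L(V,Y,\partial)$. Every $\partial$-stable subspace of dimension at least two contains $1$ and $x^{(1)}$, whose Wronskian is $1$. By Lemma~\ref{lem:construction}, we get $b(L_q)=q$.

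On the other hand, the $x^{(i)}$ with $i\geq q/2$ span an isotropic subspace of dimension $\lfloor q/2\rfloor$, because two distinct such indices satisfy $i+j-1\geq q$. So $a(L_q)\leq\lceil q/2\rceil+1$, and Theorem~\ref{thm:twice} gives the opposite inequality. Hence
\[
a(L_q)=\lceil q/2\rceil+1 \quad\text{and}\quad b(L_q)=q.
\]
With $k=a(L_q)$, this reads $b(L_q)=2k-2$ for $p=2$, and $b(L_q)=2k-3$ for odd $p$.
\end{ex}

\begin{ex}\label{ex:three}
Let $p=3$, let $V:=\langle x^{(0)},\ldots,x^{(4)}\rangle\subseteq R_9$, and let $Y$ be the kernel of the Wronskian on $\bigwedge^2V$. Again, there is no $\partial$-stable isotropic subspace of dimension at least two. However, the Wronskian of $x^{(1)}$ and $x^{(4)}$ is $4x^{(4)}-x^{(4)}=0$. So $L=L(V,Y,\partial)$ has $a(L)\leq 4$ and $b(L)=5$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
We have nilpotent Lie algebras with $a(L)\leq\kappa(p)+1$ and $a(L)<b(L)$: the algebra $L_4$ for $p=2$, Example~\ref{ex:three} for $p=3$, and $L_p$ for $p\geq 5$. By Remark~\ref{re:sums}, there is a counterexample for every $k>\kappa(p)$.

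Now let $L$ be nilpotent with $a(L)=k\leq\kappa(p)$. By Theorem~\ref{thm:twice}, we may assume that $k\geq 3$. Take $V,Y,U,c$ as in Proposition~\ref{prop:reduction}; then $L$ acts on $V$ by nilpotent operators. We need an $L$-stable isotropic subspace of dimension at least $\dim U$. If $p\geq 5$, then $2c\leq 2k-2<p$, and Proposition~\ref{prop:replacement} provides one.

The remaining case $p=k=3$ is contained in \cite[Theorem~4.1]{CT14}, but there is also a short argument. If $\dim U\leq 1$, use a member of the flag. Otherwise $\dim U=2$ and $\dim V=4$. A plane $\langle u,v\rangle$ is $L$-stable as soon as $L$ kills $u\wedge v$. So if $L$ kills $Y$, then $U$ is stable. If not, the last nonzero term of the series $Y\supseteq LY\supseteq L(LY)\supseteq\cdots$ contains a nonzero element $y=Dy'$, with $D\in L$ and $y'\in Y$, and $L$ kills $y$. As $D$ acts as zero on $\bigwedge^4V$, we get $y\wedge y=D(y'\wedge y)=0$. In odd characteristic this means that $y=u\wedge v$ for some $u,v$. The plane $\langle u,v\rangle$ is then isotropic and $L$-stable.
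\end{proof}

\begin{re}
Let $\dim L=n$ and $a(L)=k$, and let $N$ be an ideal of codimension one that contains an abelian subalgebra of dimension $n-k$. Question~2(iii) at the end of \cite{CT14} asks whether the two inequalities $\dim Z(N)\geq n-2k+1$ and $\dim[N,N]\leq k-1$ imply $\beta(L)=n-k$, where $Z(N)$ is the centre. The answer is negative in every positive characteristic. Take $L=L_q\oplus\fh_q$ with $q\geq 4$, and $N=V\oplus W\oplus\fh_q$. Here $k=\lceil q/2\rceil+1+q$. The centre of $N$ has codimension at most $3q+1\leq 2k-1$ in $L$, and $\dim[N,N]\leq q+1\leq k-1$. But $b(L)=2q>k$.
\end{re}

\section{The threshold for supersolvable Lie algebras}\label{sec:supersolvable}

A supersolvable Lie algebra can act with nonzero eigenvalues. These define a grading by the additive group of a vector space, and to take a limit we need a grading by $\ZZ$. The passage from one to the other is the rectification principle of additive number theory \cite{BLR98,Lev08}. We include a proof of the version that we use.

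\begin{lem}\label{lem:rectify}
Let $X$ be a set of $m\geq 1$ elements in a vector space over a field of characteristic zero or greater than $2^{m-1}$. Then there is an injective map $\varphi:X\to\ZZ$ such that, for all $x,y,x',y'\in X$,
\[
x+y=x'+y'\quad\Longrightarrow\quad\varphi(x)+\varphi(y)=\varphi(x')+\varphi(y').
\]
\end{lem}

\begin{proof}
To each relation $x+y=x'+y'$, attach the vector $(e_x-e_{x'})+(e_y-e_{y'})\in\ZZ^X$. Among these vectors, choose a basis $r_1,\ldots,r_s$ of their $\QQ$-span $S$. Their coordinate sums are zero, so $s\leq m-1$. Let $\Delta$ be a nonzero $s\times s$ minor of the matrix with rows $r_i$, with $\Delta=1$ if $s=0$. A matrix whose rows have the form $e_x-e_{x'}$ has all its minors in $\{0,\pm1\}$. By multilinearity, $|\Delta|\leq 2^s$, so $\Delta$ is nonzero in the field.

Suppose that $e_x-e_y\in S$. By Cramer's rule, $\Delta(e_x-e_y)$ is an integer combination of the $r_i$. Applying the homomorphism $e_z\mapsto z$ gives $\Delta(x-y)=0$, so $x=y$. Hence a general linear form on $\QQ^X/S$ takes distinct values on the $e_x$. After clearing denominators, these values define $\varphi$.
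\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supersolvable}(1)]
By Theorem~\ref{thm:twice}, we may assume that $k\geq 3$. Take $V,Y,c$ and the flag as in Proposition~\ref{prop:reduction}. We may assume that $V\neq 0$. Let $\fg$ be the Lie algebra of all derivations of $(V,Y)$ that preserve the flag. It suffices to find a $\fg$-stable isotropic subspace of codimension at most $c$.

Every $D\in\fg$ is triangular, so it has a Jordan decomposition $D=D_s+D_n$ over $K$. Both parts are polynomials in $D$, and hence preserve the flag. On $\bigwedge^2V$ they induce the Jordan decomposition of $D$, so they also preserve $Y$. Thus $D_s,D_n\in\fg$.

Let $\fn\supseteq[\fg,\fg]$ be the subspace of nilpotent elements of $\fg$, and let $\ft\subseteq\fg$ be a maximal subspace of commuting diagonalizable elements. We claim that $\fg=\ft+\fn$. Indeed, $\ft$ acts diagonalizably on $\fg$, so $\fg$ is the sum of the centralizer of $\ft$ and of $[\ft,\fg]\subseteq\fn$. If $D$ centralizes $\ft$, then so does $D_s$, and maximality gives $D_s\in\ft$. This proves the claim.

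Let $X\subseteq\ft^*$ be the set of weights of $V$. We have $|X|\leq\dim V\leq 2k-2$, so Lemma~\ref{lem:rectify} applies. Give the weight space of $x\in X$ the degree $\varphi(x)$. The members of the flag are $\ft$-stable, and hence graded. Each weight space of $\bigwedge^2V$ lies in a single degree, so $Y$ is graded as well. Since $\varphi$ is injective, every graded subspace of $V$ is $\ft$-stable.

Now let $U$ maximize $h$ among the isotropic subspaces of codimension at most $c$. Let $\gr U$ be the span of the top-degree components $\bar u$ of the nonzero vectors $u\in U$. Then $\dim\gr U=\dim U$ and $\gr(U\cap V_i)\subseteq(\gr U)\cap V_i$, so $h(\gr U)\geq h(U)$. Moreover, $\bar u\wedge\bar v$ is a homogeneous component of $u\wedge v\in Y$, so $\gr U$ is isotropic. Thus $\gr U$ also maximizes $h$. As $2c\leq 2k-2\leq 2^{2k-3}$, Proposition~\ref{prop:replacement} shows that $\gr U$ is $\fn$-stable. Being graded, it is also $\ft$-stable.
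\end{proof}

For the examples, we need a small set of residues in which no sum has a unique ordered representation. Such sets of logarithmic size were found by Straus \cite{Str76} and by Browkin, Divi\v{s} and Schinzel \cite{BDS76}. The following simple version suffices here.

\begin{lem}\label{lem:nounique}
For every prime $p$, there is a set $X\subseteq\FF_p$ with $0,1\in X$ and $|X|\leq 2\log_2p+1$ such that every element of $X+X$ is the sum of at least two ordered pairs from $X$.
\end{lem}

\begin{proof}
Put $m:=\lfloor\log_2p\rfloor$ and $c_i:=\lfloor p/2^i\rfloor$ for $0\leq i\leq m$, so that $c_0=p$ and $c_m=1$. Let $X$ consist of the residues of the numbers $\pm c_i$. If $x\neq y$, then $(x,y)$ and $(y,x)$ have the same sum, so only the pairs $(x,x)$ need attention. We have $0+0=1+(-1)$. For $1\leq i\leq m$, we have $c_i+c_i=c_{i-1}+(-\varepsilon_i)$ with $\varepsilon_i\in\{0,1\}$. This is a different pair, because $0<c_{i-1}-c_i<p$. Changing signs deals with $-c_i$.
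\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supersolvable}(2)]
Take $X\subseteq\FF_p\subseteq K$ from Lemma~\ref{lem:nounique}. Let $V$ have a basis consisting of vectors $e_x$ and $f_x$ for $x\in X$, and define $De_x:=xe_x$ and $Df_x:=xf_x$. Let $Y$ be spanned by the elements
\[
y_s:=\sum_{x+x'=s}e_x\wedge f_{x'}\qquad(s\in X+X).
\]
Since $Dy_s=sy_s$, the map $D$ is a derivation of $(V,Y)$. The sum of all $y_s$ equals $(\sum_xe_x)\wedge(\sum_xf_x)$, so $V$ contains an isotropic plane.

If $\langle u,v\rangle$ were a $D$-stable isotropic plane, then $u\wedge v$ would be an eigenvector of $D$ in $Y$, and hence a multiple of a single $y_s$. But $y_s$ is a sum of at least two terms with no basis vector in common. So it has rank at least $4$ and is not decomposable. As $D$ is diagonal, there is no larger $D$-stable isotropic subspace either.

By Lemma~\ref{lem:construction}, the supersolvable algebra $L=L(V,Y,D)$ satisfies
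\[
b(L)=2|X| \quad\text{and}\quad a(L)\leq 2|X|-1\leq 4\log_2p+1.
\]
Remark~\ref{re:sums} gives an example for every $k\geq a(L)$.
\end{proof}

\section{A quadratic gap}\label{sec:gap}

In Example~\ref{ex:wronskian}, the abelian ideal $W$ can be as large as $V$. To separate the dimensions $\alpha$ and $\beta$, we keep an isotropic subspace of almost half the dimension of $V$, but choose the rest of the bracket generically, with values in a much smaller space. Generic alternating maps were used by Ol'shanskii \cite{Ols78} to construct $p$-groups with only small abelian subgroups. Here the count runs over stable subspaces only. A count of this kind around a prescribed substructure, with complex conjugation in place of our derivation, appears in \cite[Section~2]{BDE25}, in an example communicated by Zuiddam.

Let $K$ have characteristic $p>0$, let $q\geq 3$ be a power of $p$, and let $E$ be a vector space. Put $V:=R_q\otimes E$, with $\partial$ acting on the first factor. The linear map
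\[
\mu:\textstyle\bigwedge^2V\to R_q\otimes\bigwedge^2E,\qquad (f\otimes u)\wedge(g\otimes v)\mapsto fg\otimes(u\wedge v)
\]
commutes with $\partial$. Let $\pi:V\to E$ take the coefficient of $x^{(0)}$. Then
\begin{equation}\label{eq:taylor}
u=\sum_{i=0}^{q-1}x^{(i)}\otimes\pi(\partial^iu)\quad\text{for all } u\in V.
\end{equation}

\begin{lem}\label{lem:conditions}
Let $U\subseteq V$ be $\partial$-stable of dimension $r$, and put $s:=\dim\pi(U)$. Then $r\leq qs$ and
\[
\dim\mu(\textstyle\bigwedge^2U)\geq s(r-q)/2.
\]
\end{lem}

\begin{proof}
Let $E_i\subseteq E$ consist of the coefficients of $x^{(i)}$ in those elements of $U$ whose earlier coefficients vanish, and put $s_i:=\dim E_i$. Then $\sum_is_i=r$. By \eqref{eq:taylor}, we have $E_i\subseteq E_0=\pi(U)$, and hence $r\leq qs$.

Let $u\in U$ begin with $x^{(0)}\otimes u_0$, and let $v\in U$ begin with $x^{(i)}\otimes v_i$. Then $\mu(u\wedge v)$ equals $x^{(i)}\otimes(u_0\wedge v_i)$ plus later terms. Therefore
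\[
\dim\mu({\textstyle\bigwedge^2}U)\geq\sum_i\dim(E_0\wedge E_i)=\sum_i\frac{s_i(2s-s_i-1)}{2}\geq\frac{r(s-1)}{2}\geq\frac{s(r-q)}{2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:generic}
Let $e,w,r$ be positive integers with $w(r-q)\geq 2e+4r+2$. Then there is a nilpotent Lie algebra $L$ over $K$ with
\[
\alpha(L)\geq e\lfloor q/2\rfloor \quad\text{and}\quad \beta(L)<qw+r.
\]
\end{prop}

\begin{proof}
Take $\dim E=e$. For a linear map $S:R_q\otimes\bigwedge^2E\to K^w$, define
\[
Y:=\{y\in\textstyle\bigwedge^2V\mid S(\partial^i\mu(y))=0 \text{ for } 0\leq i<q\}.
\]
This subspace has codimension at most $qw$, and it is $\partial$-stable because $\partial^q=0$ on $R_q$. The span of the spaces $x^{(i)}\otimes E$ with $i\geq q/2$ has dimension $e\lfloor q/2\rfloor$. It is isotropic for every $S$, since $\mu$ kills its exterior square.

Call $S$ bad if it vanishes on $\mu(\bigwedge^2U)$ for some $\partial$-stable subspace $U$ of dimension $r$. Any $\partial$-stable subspace of larger dimension contains one of dimension $r$. So if $S$ is not bad, then $L(V,Y,\partial)$ has the required properties, by Lemma~\ref{lem:construction}.

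We count the bad maps. Let $U$ be $\partial$-stable of dimension $r$. In a suitable basis of $U$, the operator $\partial$ is given by one of at most $2^r$ nilpotent Jordan matrices $J$, with $J^q=0$. The map $\pi|_U$ is given by an $e\times r$ matrix $T$ of some rank $s$, where $1\leq s\leq r$. By \eqref{eq:taylor}, the pair $(J,T)$ determines $U$. Since $T$ is a product of an $e\times s$ and an $s\times r$ matrix, it depends on at most $s(e+r)$ parameters. By Lemma~\ref{lem:conditions}, the maps $S$ that vanish on $\mu(\bigwedge^2U)$ form a linear subspace of codimension at least
\[
ws(r-q)/2\geq s(e+r)+s(r+1).
\]

If $K$ is finite, then the proportion of bad maps is therefore at most
\[
\sum_{s=1}^r2^r\,|K|^{-s(r+1)}\leq\sum_{s=1}^r2^{-s}<1.
\]
If $K$ is infinite, apply the same estimates over its algebraic closure. For fixed $J$ and $s$, consider the pairs $(T,S)$ such that $T$ has rank $s$, the pair $(J,T)$ defines an $r$-dimensional space $U$, and $S$ vanishes on $\mu(\bigwedge^2U)$. They form a constructible set whose dimension is smaller than that of the space of all $S$. So the bad maps lie in a proper Zariski-closed subset, and such a subset does not contain all $K$-points.
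\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose a power $q$ of $p$ with $\sqrt{m/p}\leq q\leq\sqrt{mp}$, and put
\[
w:=\Bigl\lfloor\frac{m}{2q}\Bigr\rfloor,\qquad r:=\Bigl\lfloor\frac m2\Bigr\rfloor,\qquad e:=\Bigl\lfloor\frac{w(r-q)}{2}\Bigr\rfloor-2r-1.
\]
For large $m$, these integers are positive and $q\geq 3$. We have $qw+r\leq m$. Moreover, $qe=m^2/8-O(m^{3/2})$ and $e=O(m^{3/2})$. So the algebra in Proposition~\ref{prop:generic} has $\beta(L)\leq m$ and
\[
\alpha(L)\geq\frac{e(q-1)}{2}=\frac{m^2}{16}-O(m^{3/2}).
\]

For the upper bound, let $L$ be supersolvable and let $I$ be an abelian ideal of dimension $\beta(L)$. Then $I$ is its own centralizer \cite[Lemma~2.5]{CT14}: otherwise the centralizer would contain an ideal $I+Kx$ larger than $I$, and this ideal would be abelian. So if $A$ is an abelian subalgebra, then $A/(A\cap I)$ is a space of commuting endomorphisms of $I$. By the theorem of Schur \cite{Sch05} and Jacobson \cite{Jac44}, a space of commuting $d\times d$ matrices over any field has dimension at most $\lfloor d^2/4\rfloor+1$. Hence $\dim A\leq\beta(L)+\beta(L)^2/4+1$.
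\end{proof}

\begin{thebibliography}{HPPS23}

\bibitem[Alp65]{Alp65}
J.~L. Alperin.
Large abelian subgroups of $p$-groups.
\emph{Trans. Amer. Math. Soc.}, 117:10--20, 1965.

\bibitem[AG98]{AG98}
J.~L. Alperin and G.~Glauberman.
Limits of abelian subgroups of finite $p$-groups.
\emph{J. Algebra}, 203:533--566, 1998.

\bibitem[BDE25]{BDE25}
B.~Biaggi, J.~Draisma, and S.~Eggleston.
Real subrank of order-three tensors.
arXiv preprint, 2025; revised version.

\bibitem[BLR98]{BLR98}
Y.~F. Bilu, V.~F. Lev, and I.~Z. Ruzsa.
Rectification principles in additive number theory.
\emph{Discrete Comput. Geom.}, 19:343--353, 1998.

\bibitem[BDS76]{BDS76}
J.~Browkin, B.~Divi\v{s}, and A.~Schinzel.
Addition of sequences in general fields.
\emph{Monatsh. Math.}, 82:261--268, 1976.

\bibitem[BC12]{BC12}
D.~Burde and M.~Ceballos.
Abelian ideals of maximal dimension for solvable Lie algebras.
\emph{J. Lie Theory}, 22:741--756, 2012. arXiv:0911.2995.

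\bibitem[CT14]{CT14}
M.~Ceballos and D.~A. Towers.
On abelian subalgebras and ideals of maximal dimension in supersolvable Lie algebras.
\emph{J. Pure Appl. Algebra}, 218:497--503, 2014. arXiv:1110.2389.

\bibitem[CD89]{CD89}
A.~Chermak and A.~Delgado.
A measuring argument for finite groups.
\emph{Proc. Amer. Math. Soc.}, 107:907--914, 1989.

\bibitem[Gla05]{Gla05}
G.~Glauberman.
Abelian subgroups of small index in finite $p$-groups.
\emph{J. Group Theory}, 8:539--560, 2005.

\bibitem[HPPS23]{HPPS}
Z.~Halasi, K.~Podoski, L.~Pyber, and E.~Szab\'o.
On $p$-groups with a maximal elementary abelian normal subgroup of rank $k$.
arXiv:2305.02037, 2023.

\bibitem[Hup67]{Hup67}
B.~Huppert.
\emph{Endliche Gruppen I}.
Springer, 1967.

\bibitem[Jac44]{Jac44}
N.~Jacobson.
Schur's theorems on commutative matrices.
\emph{Bull. Amer. Math. Soc.}, 50:431--436, 1944.

\bibitem[Lev08]{Lev08}
V.~F. Lev.
The rectifiability threshold in abelian groups.
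\emph{Combinatorica}, 28:491--497, 2008.

\bibitem[Ols78]{Ols78}
A.~Yu. Ol'shanskii.
The number of generators and orders of abelian subgroups of finite $p$-groups.
\emph{Math. Notes}, 23:183--185, 1978.

\bibitem[Sch05]{Sch05}
I.~Schur.
Zur Theorie der vertauschbaren Matrizen.
\emph{J. Reine Angew. Math.}, 130:66--76, 1905.

\bibitem[Str76]{Str76}
E.~G. Straus.
Differences of residues (mod $p$).
\emph{J. Number Theory}, 8:40--42, 1976.

\bibitem[Tho69]{Tho69}
J.~G. Thompson.
A replacement theorem for $p$-groups and a conjecture.
\emph{J. Algebra}, 13:149--151, 1969.

\bibitem[Tow22]{Tow22}
D.~A. Towers.
Abelian subalgebras and ideals of maximal dimension in supersolvable and nilpotent Lie algebras.
\emph{Linear Multilinear Algebra}, 70, 2022.

\end{thebibliography}

\end{document}
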